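# Type spaces of superstable continuous theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that every compact topometric space with an open metric is the space of 1-types of a stable theory. He asked whether the theory can be taken superstable, and totally transcendental when the space is CB-analyzable. We answer both questions negatively with a single metric on a convergent sequence. The failure persists under every uniformly equivalent change of metric. On the positive side, we improve "stable" to "superstable" for a class that includes all uniformly discrete spaces and all separable ultrametric spaces. For this class, and for all ultrametric spaces, we determine exactly when the theory can be totally transcendental. Finally, every bounded compact topometric space is a closed subspace of a superstable type space.

## 1. Introduction

A *compact topometric space* is a nonempty compact Hausdorff space $X$ with a lower semicontinuous metric $\partial$ refining the topology. The metric is *open* if $U^{<r}=\{x:\partial(x,U)<r\}$ is open for every open $U$ and every $r>0$. The space is *CB-analyzable* if each nonempty closed subset has nonempty relatively open subsets of arbitrarily small diameter. A complete continuous theory $T$ *realizes* $X$ if there is an isometric homeomorphism $S_1(T)\to X$.

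### Previous results

Ben Yaacov observed that type spaces have open metrics. Hanson [H1, Theorem 5.2] proved the converse: every compact topometric space with an open metric is realized by a stable theory. His theories are not superstable once $X$ has two points. He asked whether the theorem can be improved [H1, Question 5.3]:

- **Q1.** Is every such space realized by a superstable theory?
- **Q2.** If it is CB-analyzable, is it realized by a totally transcendental theory?

Both answers are yes for Stone spaces with the discrete metric (see [H1]), and trivially for compact metric spaces. Hanson later gave superstable realizations of particular spaces encoding finite lattices [H2]. To my knowledge, Q1 and Q2 have remained open.

### New results

A *uniform equivalence* of metric spaces is a bijection that is uniformly continuous in both directions.

**Theorem A.**

1. There is a compact topometric space with an open metric, homeomorphic to the convergent sequence $\omega+1$, whose underlying metric space is not uniformly equivalent to any type space $S_n(A)$ of any superstable theory.
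2. For every $\eta>0$ there are open, lower semicontinuous metrics $\partial'\le\partial\le(1+\eta)\partial'$ on $\omega+1$ such that $\partial'$ is an ultrametric realized by a totally transcendental theory, while $\partial$ is realized by no superstable theory.

Countable compact spaces are CB-analyzable, so Q1 and Q2 both have negative answers. The next two theorems show where superstability can be achieved.

Call $r>0$ a *cut* of $X$ if $r$ is not a value of $\partial$ and
$$\partial(x,y)<r<\partial(x,z)\quad\Longrightarrow\quad\partial(y,z)=\partial(x,z).\tag{$*$}$$
Call $X$ *layered* if it has arbitrarily small cuts. Uniformly discrete spaces are layered. So is every ultrametric space whose set of distances contains no interval $(0,\varepsilon)$, in particular every ultrametric space of metric density less than $2^{\aleph_0}$. Write $R(X)$ for the closure in $\mathbb R$ of the set of distances of $X$.

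**Theorem B.** Let $X$ be a compact topometric space with an open metric.

1. If $X$ is layered, it is realized by a superstable theory.
2. If $X$ is layered or ultrametric, it is realized by a totally transcendental theory if and only if it is CB-analyzable and $R(X)$ is countable.

By Theorem A(2), "layered" cannot be weakened to "$(1+\eta)$-bi-Lipschitz equivalent to a layered space".

**Theorem C.** Let $X$ be a compact topometric space of finite diameter.

1. $X$ is isomorphic to a closed subspace of $S_1(T)$ for some superstable $T$.
2. If $\partial$ is open and $\varepsilon>0$, there are a superstable $T$ and a homeomorphism $h:X\to S_1(T)$ with $d(hx,hy)=\max\{\partial(x,y),\varepsilon\}$ for all $x\ne y$.

By Theorem A, one cannot require the subspace in (1) to be all of $S_1(T)$, even for open metrics, nor take $\varepsilon=0$ in (2). We do not obtain an intrinsic description of all superstable type spaces.

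### Conventions

We follow [BBHU]. A theory is *$\lambda$-stable* if $S_1(A)$ has metric density at most $\lambda$ whenever $|A|\le\lambda$. It is *superstable* if it is $\lambda$-stable for all sufficiently large $\lambda$. It is *totally transcendental* if all its reducts to countable languages are $\omega$-stable.

We use the following standard facts (see [BBHU, BY1]).

- $\lambda$-stability gives the same density bound for every $S_n(A)$.
- A countable $\omega$-stable theory is $\lambda$-stable for all infinite $\lambda$.
- A totally transcendental theory is superstable, and its type spaces are CB-analyzable.
- In a sufficiently saturated model, if $p,q$ are types over the same set and $a\models p$, then some $b\models q$ has $d(a,b)=d(p,q)$.

Monster models are chosen so that all their reducts are saturated and strongly homogeneous over small sets.

## 2. The obstruction

### 2.1. A colouring principle

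Let $T$ be a superstable $L$-theory. Fix a strong limit cardinal $\lambda>|L|+2^{\aleph_0}$ of cofinality $\omega$ such that $T$ is $\lambda$-stable. Fix $\varepsilon,\rho>0$ and a set $P\subseteq S_1(T)$ of *$\varepsilon$-isolated* types, meaning that $d(p,q)>\varepsilon$ whenever $p\in P$ and $q\ne p$.

Let $M\models T$ be $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Form a **classical** first-order structure $\mathcal M$ with sorts $M$, $S=S_1(T)$ and $G=\operatorname{Aut}(M)$. Its language contains:

- the map $\pi=\operatorname{tp}:M\to S$ and the predicate $P$;
- the group operations and the action of $G$ on $M$;
- a relation "$\varphi(\bar x)\le r$" on $M$ for every $L$-formula $\varphi$ and real $r$;
- a relation "$d(p,q)\le r$" on $S$ for every real $r$.

Every $\mathcal N\equiv\mathcal M$ satisfies the following first-order statements.

- **(F1)** $G$ preserves the relations on $M$, the map $\pi$ is onto, and its fibres are the $G$-orbits.
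- **(F2)** $d(\pi a,p)\le r$ if and only if some $b$ has $\pi b=p$ and $d(a,b)\le r$.
- **(F3)** If $\pi b\in P$ and $d(b,b')\le\varepsilon$, then $\pi b'=\pi b$.

In $\mathcal N$, put $\varphi^\circ(\bar a)=\inf\{r:\varphi(\bar a)\le r\}$. After identifying points at $d^\circ$-distance zero and completing, $M^{\mathcal N}$ becomes a model of $T$ in which $\varphi$ has value $\varphi^\circ$. If $\mathcal N$ is $\lambda^+$-saturated, no completion is needed and this model is $\lambda^+$-saturated.

**Proposition 2.1.** Let $\mathcal N\equiv\mathcal M$ have cardinality at most $\lambda$. Let $Z\subseteq S^{\mathcal N}$ be a nonempty set of elements with the same first-order type, each satisfying $\exists p\in P\ (d(\xi,p)\le\rho)$. Then there are $\delta>0$, an infinite $\kappa<\lambda$, and a colouring $c$ of $Z$ such that:

1. for each $\xi\in Z$, at most $\kappa$ colours occur on $\{\zeta\in Z:d(\xi,\zeta)\le\delta\}$;
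2. if $c(\xi)=c(\zeta)$ and $\rho'>\rho$, then some $p\in P^{\mathcal N}$ satisfies $d(\xi,p)\le\rho'$ and $d(\zeta,p)\le\rho'$.

The proof uses a rank modelled on Shelah's degree and on the Cantor–Bendixson analysis of [BY1].

*Proof.* Pass to a strongly $\omega$-homogeneous elementary extension of cardinality at most $\lambda$. We may then assume that all elements of $Z$ are conjugate under $\operatorname{Aut}(\mathcal N)$.

Let $Y$ be the space of continuous 1-types of $T$ over $M^{\mathcal N}$. Call a subset of $Y$ *thin* if fewer than $\lambda$ sets of diameter less than $\varepsilon$ cover it.

**Step 1: a rank on $Y$.** By $\lambda$-stability, $Y$ has a metrically dense subset $\bigcup_{n<\omega}D_n$ with each $|D_n|<\lambda$. The topological closure $\overline{D_n}$ has cardinality at most $2^{2^{|D_n|}}<\lambda$. The sets
$$\{q\in Y:\exists q'\in\overline{D_n}\ \ d(q,q')\le\varepsilon/3\}$$
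are therefore thin, and they cover $Y$. They are closed, by compactness and lower semicontinuity. By the Baire category theorem, every nonempty closed subset of $Y$ has a nonempty relatively open thin subset.

Let $F_0\subseteq Y$ be the topological closure of the set of types of elements $b\in M^{\mathcal N}$ with $\pi b\in P$. Obtain $F_{\alpha+1}$ from $F_\alpha$ by removing all its relatively open thin subsets, and take intersections at limits. These closed sets are eventually empty.

Let $\Gamma$ be the group of permutations of $M^{\mathcal N}$ that preserve $\pi^{-1}(P)$ and all the relations $\varphi\le r$. It acts on $Y$ by isometric homeomorphisms preserving $F_0$, so it preserves every $F_\alpha$. Both $G^{\mathcal N}$ and $\operatorname{Aut}(\mathcal N)$ act through $\Gamma$. By (F1), all elements of $\pi^{-1}(Z)$ are $\Gamma$-conjugate.

**Step 2: the colouring.** For $a\in M^{\mathcal N}$, let $B(a,r)\subseteq Y$ be the closed set of types that contain the condition $d(a,y)\le r$.

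Fix $a\in\pi^{-1}(Z)$. By (F2), $B(a,\rho)$ meets $F_0$. By compactness there is a largest $\alpha$ such that it meets $F_\alpha$. The compact set $B(a,\rho)\cap F_\alpha$ is covered by finitely many relatively open thin subsets of $F_\alpha$. By compactness again, these cover $B(a,\rho+\delta)\cap F_\alpha$ for some $\delta>0$. Thus, for some infinite $\kappa<\lambda$,
$$B(a,\rho+\delta)\cap F_\alpha\ \text{ is covered by $\kappa$ sets of diameter less than }\varepsilon.\tag{1}$$
By conjugacy, the same $\alpha,\delta,\kappa$ work for every $a\in\pi^{-1}(Z)$.

For $q,q'\in Y$, write $q\approx q'$ if there are $g\in G^{\mathcal N}$ and a chain $q=q_0,\dots,q_m=gq'$ in $Y$ with $d(q_i,q_{i+1})<\varepsilon$ for all $i<m$. This is an equivalence relation. For each $\xi\in Z$, choose
$$a_\xi\in\pi^{-1}(\xi),\qquad q_\xi\in B(a_\xi,\rho)\cap F_\alpha,$$
and let $c(\xi)$ be the $\approx$-class of $q_\xi$.

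Suppose $d(\xi,\zeta)\le\delta$. By (F1) and (F2), some $g\in G^{\mathcal N}$ has $d(a_\xi,ga_\zeta)\le\delta$. Then $gq_\zeta\in B(a_\xi,\rho+\delta)\cap F_\alpha$. By (1), this set meets at most $\kappa$ classes. This proves the first assertion.

**Step 3: points of equal colour.** Suppose $q_\xi=q_0,\dots,q_m=gq_\zeta$ is a chain as above. Let $\mathcal N'\succeq\mathcal N$ be $\lambda^+$-saturated. Since $q_0\in F_0$, saturation gives a realization $b_0$ of $q_0$ in $\mathcal N'$ with $p:=\pi b_0\in P$.

Successively choose $b_{i+1}\models q_{i+1}$ with $d^\circ(b_i,b_{i+1})<\varepsilon$. By (F3), $\pi b_i=p$ for every $i$. We also have
$$d^\circ(a_\xi,b_0)\le\rho,\qquad d^\circ(ga_\zeta,b_m)\le\rho.$$
By (F2), $d(\xi,p)\le\rho'$ and $d(\zeta,p)\le\rho'$. By elementarity such a $p$ exists in $\mathcal N$. ∎

### 2.2. A concentration theorem

Give the set $[H]^k$ of $k$-element subsets of $H$ the metric $j(s,t)=|s\setminus t|/k$. Call $s$ and $t$ *adjacent* if $|s\setminus t|\le1$.

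The next lemma is a partition argument of the kind used in the study of the point character of metric spaces, which goes back to Pelant and Shchepin (see [R, AKR]).

**Lemma 2.2.** Let $\kappa<\lambda$ be infinite. Suppose that a colouring $c$ of $[\lambda]^k$ takes at most $\kappa$ values on each family of pairwise adjacent sets. Then $c(s)=c(t)$ for some disjoint $s,t$.

*Proof.* Colour each $u=\{u_0<\dots<u_k\}$ by the set
$$\bigl\{i<k:c(u\setminus\{u_i\})=c(u\setminus\{u_{i+1}\})\bigr\}.$$
Since $\lambda$ is a strong limit, the Erdős–Rado theorem gives a homogeneous set $H$ of order type $\kappa^{++}$.

Fix $i<k$. Consider increasing $k$-tuples from $H$ in which entry $i$ ranges over $\kappa^+$ values and the other entries are fixed. They are pairwise adjacent, so two of them have the same $c$-colour. Their union shows that $i$ belongs to the homogeneous colour.

Hence $c(u\setminus\{u_0\})=c(u\setminus\{u_k\})$ for all $u\in[H]^{k+1}$. Applying this $k$ times shows that the first $k$ elements of $H$ and the next $k$ elements form sets of the same colour. ∎

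**Theorem 2.3.** Let $T,P,\rho$ be as in §2.1. Let
$$f_{K,N}:[N]^K\to S_1(T)\qquad(1\le K\le N<\omega)$$
be maps with a common modulus of uniform continuity. Suppose that each of their values is at distance at most $\rho$ from a point of $P$. Then for every $\sigma>2\rho$ there are $K,N$ and disjoint $s,t\in[N]^K$ with $d(f_{K,N}(s),f_{K,N}(t))\le\sigma$.

*Proof.* Suppose not. Choose $\delta_k\to0$ such that, for all $K$ and $N$, $j(s,t)\le1/k$ implies $d(f_{K,N}(s),f_{K,N}(t))\le\delta_k$.

Introduce a constant $\xi_s$ of sort $S$ for each nonempty finite $s\subseteq\lambda$. Add to $\operatorname{Th}(\mathcal M)$ the following requirements:

1. all the $\xi_s$ have the same first-order type, and $\exists p\in P\ (d(\xi_s,p)\le\rho)$;
2. $d(\xi_s,\xi_t)\le\delta_k$ for adjacent $s,t\in[\lambda]^k$;
3. $\neg\,(d(\xi_s,\xi_t)\le\sigma)$ for disjoint $s,t\in[\lambda]^k$.

We check consistency. A finite fragment involves a finite set $\Delta$ of formulas in requirement 1, and $m$ ordinals, which we identify with $0,\dots,m-1$. Put $K=m!$. By the finite Ramsey theorem, for large $N$ there is $H\subseteq N$ of size $mK$ such that all $f_{K,N}(u)$ with $u\in[H]^K$ satisfy the same formulas of $\Delta$.

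For each $1\le k\le m$, choose disjoint sets $H^k_0,\dots,H^k_{m-1}\subseteq H$ of size $K/k$. The map $s\mapsto\bigcup_{i\in s}H^k_i$ embeds $[m]^k$ isometrically in $[H]^K$. Interpreting $\xi_s$ as $f_{K,N}(\bigcup_{i\in s}H^k_i)$ satisfies the fragment.

Take a model of cardinality at most $\lambda$, and apply Proposition 2.1 to the set of all $\xi_s$. Choose $k$ with $\delta_k\le\delta$. Lemma 2.2 applies to $s\mapsto c(\xi_s)$ on $[\lambda]^k$ and gives disjoint $s,t$ of the same colour. Proposition 2.1(2), with $\rho'=\sigma/2$, yields $d(\xi_s,\xi_t)\le\sigma$. This contradicts requirement 3. ∎

### 2.3. Proof of Theorem A

Let $(Q_i)_{i<\omega}$ be nonempty finite metric spaces of diameter at most $1$. Their *compactified sum* is the one-point compactification $\{\infty\}\sqcup\bigsqcup_iQ_i$. Its metric is the given one on each $Q_i$, and equals $1$ on all other pairs of distinct points. The space is homeomorphic to $\omega+1$.

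For $r<1$, the only accumulation point of $\{(x,y):\partial(x,y)\le r\}$ is $(\infty,\infty)$, so $\partial$ is lower semicontinuous. The metric is also open. Indeed, let $U$ be nonempty and open. If $\infty\in U$ or $r>1$, then $U^{<r}$ is cofinite. Otherwise $U^{<r}$ omits $\infty$.

**Part 1.** Let $X_*$ be the compactified sum of all nonempty finite metric spaces with rational distances at most $1$, taken up to isometry.

Suppose that $h:X_*\to S_n(A)$ is a uniform equivalence and the theory is superstable. Name the elements of $A$, and take $n$-tuples, with their induced structure, as the home sort. This preserves superstability, so we may assume that the target is $S_1(T)$.

Choose successively:

- $\sigma>0$ such that $\partial(x,y)=1$ implies $d(hx,hy)>\sigma$;
- a rational $r\in(0,1]$ such that $\partial(x,y)\le r$ implies $d(hx,hy)\le\rho:=\sigma/3$;
- $\varepsilon>0$ such that $\partial(x,y)\ge r$ implies $d(hx,hy)>\varepsilon$.

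Let $P$ be the set of all $\varepsilon$-isolated types.

On $[N]^K\times\{0,1\}$, define the distance between distinct points $(s,i)$ and $(t,i')$ to be $j(s,t)$ if $i=i'=0$, and $\max\{j(s,t),r\}$ otherwise. This is a maximum of two pseudometrics and separates points. So it is a rational metric, and the space is one of the summands of $X_*$.

Each $(s,1)$ is at distance at least $r$ from every other point of $X_*$, so $h(s,1)\in P$. Also $d(h(s,0),h(s,1))\le\rho$. The maps $f_{K,N}(s)=h(s,0)$ thus satisfy the hypotheses of Theorem 2.3. But they send disjoint sets to types at distance greater than $\sigma$, a contradiction.

**Part 2.** We may assume $\eta\le1$. For sequences $s,t\in N^N$, put $u(s,t)=\eta2^{-m-1}$ if they first differ at position $m\ge0$, and put $u(s,s)=0$. For $N\ge2$, define a metric on $N^N\times\{0,1\}$ by setting, for distinct points,
$$\partial((s,0),(t,0))=u(s,t),\quad \partial((s,0),(t,1))=\tfrac12+u(s,t),\quad \partial((s,1),(t,1))=\tfrac12.$$
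Take the compactified sum. Replacing $\frac12+u(s,t)$ by $\frac12$ gives an ultrametric $\partial'$ with $\partial'\le\partial\le(1+\eta)\partial'$. Its set of distances is countable and closed. Theorem B, whose proof is independent of this section, realizes it by a totally transcendental theory.

Suppose that a superstable $T$ realizes $\partial$. In §2.1, let $P$ be the set of points $(s,1)$, and take $\varepsilon=\frac14$ and $\rho=\frac12$. We claim that some $\mathcal N\equiv\mathcal M$ of cardinality $\lambda$ contains elements $\xi_{m,i}$ ($m<\omega$, $i<\lambda$) with these properties:

- they all have the same first-order type, and each is within $\frac12$ of a point of $P$;
- $d(\xi_{m,i},\xi_{m,i'})\le\eta2^{-m-1}$;
- for $i\ne i'$, no point of $P$ is within $\frac12+\eta2^{-m-2}$ of both $\xi_{m,i}$ and $\xi_{m,i'}$.

The last two conditions hold for $(s,0)$ and $(t,0)$ whenever $s,t$ first differ at $m$. Moreover, if the leaves of the tree $N^{\le m_0}$ are coloured with $e$ colours and $N\ge en$, there is a full $n$-branching subtree with monochromatic leaves. This follows by applying the pigeonhole principle level by level. Take $N\ge m_0$, pad the leaves with zeros, and colour $s$ by the truth values of finitely many formulas at $(s,0)$. This satisfies any finite fragment of the conditions, which proves the claim.

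Apply Proposition 2.1 and choose $m$ with $\eta2^{-m-1}\le\delta$. By its first assertion, $c(\xi_{m,i})=c(\xi_{m,i'})$ for some $i\ne i'$. This contradicts its second assertion. ∎

## 3. Layered spaces: proof of Theorem B

We follow Hanson in using forests labelled by $X$, and in using openness to transfer extension properties to saturated models. We replace his $\mathbb R$-forest by a tower of discrete forests.

### 3.1. The construction

Let $X$ be layered, with open metric. Its diameter is finite [H1, Lemma 5.1]. Choose cuts $r_0>r_1>\cdots$ tending to $0$, with $r_0>\operatorname{diam}X$.

By the definition of a cut, $\partial(x,y)<r_n$ is an equivalence relation. It coincides with $\partial(x,y)\le r_n$, so it is closed, and the quotient $X_n$ is compact Hausdorff. The map $X\to X_n$ is open, since the saturation of an open set $U$ is $U^{<r_n}$. Hence the maps $X_n\to X_{n-1}$ are open too. The space $X_0$ is a point, and $X=\varprojlim X_n$.

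By $(*)$, the distance between representatives of distinct classes depends only on the classes. This defines a metric $\partial$ on $X_n$. For $n\ge1$, consider the compact space
$$Y_n=\{(x,y,\ell):x,y\in X_n,\ \ell\in R(X)\cap[r_n,r_{n-1}],\ \partial(x,y)\le\ell\}.$$
If $(x,y,\ell)\in Y_n$, then $x$ and $y$ have the same image in $X_{n-1}$.

**Lemma 3.1.** The first projection $Y_n\to X_n$ is open.

*Proof.* Fix $(x,y,\ell)\in Y_n$, an open $U\ni y$ and $\eta>0$. Put $t=\min\{\ell+\eta,r_{n-1}\}$, and let $\tilde U\subseteq X$ be the preimage of $U$. The image $O$ of $\tilde U^{<t}$ in $X_n$ is open. It contains $x$, because $r_{n-1}$ is not a distance.

For each $x'\in O$ there is $y'\in U$ with $\partial(x',y')<t$. Put $\ell'=\max\{\ell,\partial(x',y')\}$. Then $(x',y',\ell')\in Y_n$ and $|\ell'-\ell|<\eta$. ∎

Build sets of *vertices* $V_n$, with $V_0$ a single root, together with parent maps $V_n\to V_{n-1}$ and compatible labellings $\pi:V_n\to X_n$. For $n\ge1$, give $V_n$ an acyclic graph whose edges join only vertices with the same parent. Each edge $vw$ has a *length* $\ell$ with $(\pi v,\pi w,\ell)\in Y_n$. We require:

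- **(E1)** If $(\pi v,y,\ell)\in Y_n$, then infinitely many edges of length $\ell$ join $v$ to vertices labelled $y$.
- **(E2)** If $v\in V_{n-1}$ and $y\in X_n$ lies over $\pi v$, then infinitely many components of $V_n$ contain a child of $v$ labelled $y$.

To construct level $n$, start with the children required by (E2), and add new neighbours freely in $\omega$ rounds.

Let $M=\varprojlim V_n$, with the induced map $\pi:M\to X$. If $a,b\in M$ first differ at level $n$, put
$$d(a,b)=\min\{r_{n-1},\ \text{total length of the path from }a_n\text{ to }b_n\},\tag{2}$$
where the length is infinite if there is no path. This number lies in $[r_n,r_{n-1}]$.

To check the triangle inequality for $a,b,c$, consider the first level $n$ at which they do not all agree. If $a_n,b_n,c_n$ are distinct, we are using a truncated path metric. If, say, $a_n=b_n$, then $d(a,b)\le r_n\le d(a,c)=d(b,c)$. The metric is complete, because
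$$d(a,b)<r_n\ \Longrightarrow\ a_n=b_n\ \Longrightarrow\ d(a,b)\le r_n.\tag{3}$$

The map $\pi:M\to X$ is 1-Lipschitz. Indeed, in the situation of (2) we have $\partial(\pi a,\pi b)<r_{n-1}$. If $\pi a_n=\pi b_n$, this distance is less than $r_n$. Otherwise it equals $\partial(\pi a_n,\pi b_n)$, which is at most the path length.

Regard $(M,(V_n)_n)$ as a many-sorted metric structure, with the discrete metric on each $V_n$. Include the parent maps, the projections $M\to V_n$, the edge relations, the edge lengths (zero on non-edges), and the predicates $f\circ\pi$ for all continuous $[0,1]$-valued $f$ on $X$ or $X_n$. Let $T$ be the theory of the sort $M$ with only its metric and the predicates $f\circ\pi$.

### 3.2. Types

Pass to a monster model of the many-sorted structure, keeping the notation. The structural conditions above persist. In particular (2) persists, because a path of length less than $r_{n-1}$ has at most $r_{n-1}/r_n$ edges. By saturation, $M=\varprojlim V_n$.

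Properties (E1) and (E2) also persist, with "infinitely many" strengthened to "more than any small cardinal". For (E1), fix $(x,y,\ell)\in Y_n$, a closed neighbourhood $W$ of $(y,\ell)$, and $m<\omega$. By Lemma 3.1, there is an open $O\ni x$ such that, in the original structure, every vertex labelled in $O$ has $m$ distinct neighbours whose label and edge length lie in $W$. As $O$ is open and $W$ is closed, this passes to ultrapowers, and hence to the monster. Now shrink $W$, increase $m$, and use saturation.

For (E2), argue in the same way using openness of $X_n\to X_{n-1}$. Here one asks for $m$ distinct children, no two of which are joined by a path with at most $m$ edges.

Call a set $C$ of vertices *convex* if it contains the root, is closed under parents, and contains the path between any two of its vertices that lie in one component. A *step* from $C$ adds a vertex $w\notin C$ of one of two kinds:

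- (a) a neighbour of a vertex of $C$;
- (b) a child of a vertex of $C$, lying in a component disjoint from $C$.

The enlarged set is convex. In case (a), convexity shows that $w$ has exactly one neighbour in $C$.

Every vertex $v$ is reached by a finite *route* $w_0,\dots,w_m=v$. This means that $w_0\in C$ and that the vertices are added by successive steps, each $w_{i+1}$ being attached at $w_i$. To find a route to $v\notin C$, take the first vertex outside $C$ on the ancestral line from the root to $v$. Reach it along a shortest path from $C$ if its component meets $C$, and by a step (b) otherwise. Then descend to $v$ by steps (b).

The *shape* of a route consists of $w_0$ and the sequence of kinds of steps. Its *data* are its labels and edge lengths.

**Lemma 3.2.** An isomorphism between small convex sets is elementary, even when extended to the elements of $M$ whose coordinates all lie in its domain. In particular, the type of a route over $C$ and these elements is determined by its shape and data.

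*Proof.* The extension preserves $\pi$. It preserves $d$ by convexity and (2). By the strengthened (E1) and (E2), an isomorphism extends over any step, on either side. Finitely many steps add any given vertex, and countably many add all coordinates of any given element of $M$. These maps therefore form a back-and-forth system. ∎

**$T$ realizes $X$.** If $\pi a=\pi b$, then $a_n\mapsto b_n$ is an isomorphism of convex sets, so $a$ and $b$ have the same type. Hence $\pi$ induces a continuous injection $S_1(T)\to X$. It is 1-Lipschitz, and it is onto by (E2).

Suppose that the images $x_n,y_n$ of $x,y\in X$ first differ in $X_n$. Then $(x_n,y_n,\partial(x,y))\in Y_n$. Given $a$ over $x$, use (E1) to find a neighbour of $a_n$ with label $y_n$ and edge length $\partial(x,y)$. Use (E2) to extend it to some $b\in M$ over $y$. Then $d(a,b)=\partial(x,y)$. So the map is an isometric homeomorphism.

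**$T$ is superstable.** Let $\lambda\ge|X|+2^{\aleph_0}$, and let $A\subseteq M$ have size at most $\lambda$. Choose a convex $C$ of size at most $\lambda$ containing all coordinates of elements of $A$. There are at most $\lambda$ shapes and data of routes, hence at most $\lambda$ types of vertices over $A\cup C$.

If $a_n$ and $b_n$ have the same type over $A\cup C$, an automorphism over $A$ sends $b_n$ to $a_n$. By (3), $d(\operatorname{tp}(a/A),\operatorname{tp}(b/A))\le r_n$. Since $r_n\to0$, the space $S_1(A)$ has density at most $\lambda$. This proves Theorem B(1).

### 3.3. Total transcendence

**Sufficiency.** Suppose that $X$ is CB-analyzable and $R(X)$ is countable. An ultrametric space with countably many distances is layered, so the construction applies in both cases of Theorem B(2).

Each $X_n$ is scattered. Indeed, let $F\subseteq X_n$ be nonempty and closed, with preimage $\tilde F\subseteq X$. Choose an open $U$ such that $U\cap\tilde F$ is nonempty and has diameter less than $r_n$. The image of $U$ is open and meets $F$ in exactly one point. The countable compact space $R(X)$ is also scattered.

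Let $A$ be countable, and choose $C$ as above, now countable. For each of the countably many shapes, the types over $A\cup C$ of routes of that shape form a compact set $K$. This is because adjacency, parenthood, distinctness and lying in different components are closed conditions. By Lemma 3.2, the data map is a continuous injection of $K$ into a finite product of scattered spaces. So $K$ is scattered.

Fix a countable sublanguage $L_0$ of the language of $T$. Let $L_0^n$ consist of $L_0$, the sort $V_n$, and the map $M\to V_n$. The space of $L_0^n$-types over $A$ in the sort $V_n$ is metrizable. It is covered by continuous images of countably many of the sets $K$. A metrizable continuous image of a compact scattered space is countable, so this type space is countable.

If $a_n$ and $b_n$ have the same $L_0^n$-type over $A$, then, as before, the $L_0$-types of $a$ and $b$ over $A$ are within $r_n$. Hence the $L_0$-reduct is $\omega$-stable, and $T$ is totally transcendental.

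**Necessity.** Now let $T$ be any totally transcendental theory realizing $X$. Then $X$ is CB-analyzable. If $X$ is layered or ultrametric, $(*)$ holds for arbitrarily small $r$. It therefore suffices to show that $R(X)\cap(r,\infty)$ is countable for each such $r$.

Call a pair $(a,b)$ *locally minimal* if
$$d(a,a')<r\ \text{ and }\ d(b,b')<r\quad\Longrightarrow\quad d(a',b')\ge d(a,b).$$
This is a closed condition in the pure metric language. It says that
$$\sup_{a',b'}\min\{r-d(a,a'),\ r-d(b,b'),\ d(a,b)-d(a',b')\}\le0.$$

Suppose $\partial(x,y)>r$, and choose $a\models x$ and $b\models y$ with $d(a,b)=\partial(x,y)$. For $a',b'$ as above, two applications of $(*)$ give
$$d(a',b')\ge\partial(\operatorname{tp}a',\operatorname{tp}b')=\partial(x,y).$$
So $(a,b)$ is locally minimal.

By compactness, for each $t\in R(X)\cap(r,\infty)$ there is a pure metric 2-type $\theta_t$ of a locally minimal pair at distance $t$. For $t'<t$, local minimality of $\theta_t$ gives $d(\theta_t,\theta_{t'})\ge r$. The pure metric reduct is $\omega$-stable, so its space of 2-types is metrically separable. Hence there are only countably many such $t$. This proves Theorem B. ∎

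For example, take the compactified sum of all finite rational metric spaces whose nonzero distances lie in $[\frac12,1]$. It is CB-analyzable and is realized by a superstable theory, but by no totally transcendental one. So Q2 fails even among superstable type spaces.

## 4. Arbitrary spaces: proof of Theorem C

For part (2), put $\partial_\varepsilon(x,y)=\max\{\partial(x,y),\varepsilon\}$ for $x\ne y$. Each set $\{\partial_\varepsilon\le r\}$ is either the diagonal or $\{\partial\le r\}$. The open $r$-neighbourhood of $U$ for $\partial_\varepsilon$ is either $U$ or $U^{<r}$. So $\partial_\varepsilon$ is lower semicontinuous, open and uniformly discrete, and Theorem B(1) applies.

For part (1), rescale so that $\operatorname{diam}X\le1$. Ben Yaacov [BY2, §2] proved that such an $X$ embeds, homeomorphically and isometrically, in some cube $[0,1]^I$ with the product topology and the supremum metric. The interval $[0,1]$ embeds isometrically in $\mathbb T=\mathbb R/2\mathbb Z$. It therefore suffices to prove the following.

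**Theorem 4.1.** For every set $I$, the space $\mathbb T^I$, with the product topology and the supremum metric, is realized by a superstable theory.

We use the fact that the theory of atomless $L^1$ Banach lattices has quantifier elimination and is $\omega$-stable [BBH, §3]. As usual, a Banach lattice is a metric structure whose sorts are its balls.

Let $\Omega=\{\pm1\}^I$ and $E=L^1(\Omega\times[0,1])$, using counting measure on $\Omega$. For clopen $W\subseteq\Omega$, let $P_W$ be multiplication by the indicator of $W\times[0,1]$. Let $E^\sharp$ be the Banach lattice $E$ expanded by these projections.

**Lemma 4.2.** Let $\lambda\ge2^{|I|+\aleph_0}$. In a monster model of $\operatorname{Th}(E^\sharp)$, the space of types of vectors over a set of size at most $\lambda$ has density at most $\lambda$.

*Proof.* A substructure is a closed sublattice invariant under all $P_W$. Every isomorphism between substructures is elementary. Indeed, a formula involves finitely many projections, and the corresponding reduct is a finite $\ell^1$-sum of named atomless $L^1$ lattices. The isomorphism is elementary on each summand by quantifier elimination, hence on their sum.

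Let $B$ be a substructure of density at most $\lambda$. Write a vector $v$ as $v_1+v_2$, with $v_1$ in the band $B^{\perp\perp}$ generated by $B$ and $v_2\in B^\perp$. Put
$$\nu(v)=\bigl(\|P_Wv_2^+\|,\|P_Wv_2^-\|\bigr)_W.$$
We claim that $\operatorname{tp}(v/B)$ is determined by $\nu(v)$ and the Banach lattice type of $v_1$ over $B$.

A positive $u$ lies in $B^{\perp\perp}$ exactly when $u=\lim_k u\wedge b_k$ for some positive $b_k\in B$. In that case $P_Wu=\lim_k u\wedge P_Wb_k$. So the closed sublattice $B_1$ generated by $B$ and $v_1$ is a substructure, and the lattice type of $v_1$ determines $(B_1,v_1)$ up to isomorphism over $B$.

The closed span $B_2$ of the vectors $P_Wv_2^\pm$ is also a substructure, and $\nu(v)$ determines $(B_2,v_2)$ up to isomorphism. Since $B_1\perp B_2$, their sum is a substructure, and is their $\ell^1$-sum. This proves the claim.

Suppose that $\nu(v)=\nu(v')$ and that the lattice types of $v_1$ and $v_1'$ over $B$ are at distance less than $\eta$. Choose $u$ realizing the lattice type of $v_1'$ with $\|u-v_1\|<\eta$. Then $u\in B^{\perp\perp}$. By the claim, $u+v_2$ realizes $\operatorname{tp}(v'/B)$, and it is within $\eta$ of $v$.

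There are at most $\lambda$ values of $\nu$, and the lattice types over $B$ have density at most $\lambda$. The lemma follows. ∎

*Proof of Theorem 4.1.* For $i\in I$, define
$$\phi_i(v)=\sum_{\sigma\in\Omega}\sigma_i\int_0^1v(\sigma,t)\,dt.$$
This functional has norm $1$. It is definable in $E^\sharp$, as a linear combination of four terms $\|P_Wv^\pm\|$. Write $\phi=(\phi_i)_i$.

Add a new sort $M$, a copy of the additive group of $E$ with the metric $\min\{1,\|a-b\|\}$. Include the group operations and the inclusions of the balls of $E$ in $M$. Include also the map $\pi=\phi\bmod2:M\to\mathbb T^I$, through the predicates $f\circ\pi_i$ for continuous $f:\mathbb T\to[0,1]$. Let $T$ be the theory of $M$ with only its metric and these predicates.

Pass to a monster model of the full structure. There:

- $M$ is an abelian group with subgroup $E$;
- $d(a,b)=\min\{1,\|a-b\|\}$ if $a-b\in E$, and $d(a,b)=1$ otherwise;
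- $\pi$ is a 1-Lipschitz homomorphism extending $\phi\bmod2$.

Let $A\subseteq M$ be small, and let $b,b'\notin A+E$ satisfy $\pi b=\pi b'$. If they lie in the same coset of $E$, translate that coset by $b'-b$. Otherwise exchange their cosets by the translations $\pm(b'-b)$. Fix all other cosets pointwise. This is an automorphism of the $T$-reduct that fixes $A$ and sends $b$ to $b'$. So outside $A+E$, the type of an element over $A$ is determined by its image under $\pi$.

Taking $A=\varnothing$, we obtain a continuous, 1-Lipschitz injection $S_1(T)\to\mathbb T^I$.

For each $z\in[-1,1]^I$ there is $v\in E$ with $\phi(v)=z$ and $\|v\|\le\|z\|_\infty$. For finitely many coordinates this holds because a cube is the convex hull of its vertices, and the general case follows by saturation. Thus $\pi$ is onto. Given $a\in M$ and $y\in\mathbb T^I$, lift $y-\pi a$ to $z\in[-1,1]^I$ and choose such a $v$. Then $\pi(a+v)=y$ and $d(a,a+v)\le\|z\|_\infty=d(\pi a,y)$. So $T$ realizes $\mathbb T^I$.

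Finally, let $\lambda\ge2^{|I|+\aleph_0}$ and $|A|\le\lambda$. At most $\lambda$ types over $A$ are realized outside $A+E$. Fix $a\in A$ and put $B=(A-a)\cap E$. An automorphism $\tau$ of $E^\sharp$ over $B$ gives an automorphism of the $T$-reduct over $A$: send $a+v$ to $a+\tau v$, and fix the other cosets pointwise. Therefore
$$\operatorname{tp}_{E^\sharp}(v/B)\longmapsto\operatorname{tp}_T(a+v/A)$$
is well defined and 1-Lipschitz. By Lemma 4.2, the types realized in $a+E$ have density at most $\lambda$. There are at most $\lambda$ such cosets, so $T$ is $\lambda$-stable. ∎
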